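\documentclass[floatfix, twocolumn]{revtex4}
\usepackage{amsmath, amssymb}

\begin{document}

\title{Interdependent networks: robust control at almost minimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{When unreliable control devices also relay one another's signals, a cascade in the system they supervise can disable them in bulk. In the model of Morris and Barthelemy, the remedy studied so far is to wire devices directly to the central processor. On a grid of $N$ nodes this takes a length of order $N^{3/2}$. Here we prove that almost all of this expense can be avoided. For any density and reliability of the devices, a network of length $O(N\log^{3/2}N)$ reproduces the cascades of direct wiring exactly, and a tree of length $O(N)$ keeps all but an arbitrarily small fraction of the devices from being cut off. For a small failure probability $f$, a tree only $1+O(\sqrt f)$ times as long as the minimum spanning tree preserves almost the whole giant supervised component, at every load. Conversely, when overloads can spread along unsupervised lines, no network retains control unless its relative excess length is at least a power of $f$. The trees work by placing their relays where a cascade is unlikely to reach.}
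\end{abstract}

\maketitle

Coupling between networks can amplify or suppress cascades of failures \cite{Buldyrev,Brummitt}. Morris and Barthelemy \cite{MB} examined the case of a power grid coupled to the devices that protect it. In their simulations, perfectly reliable devices bound the cascade size once the supervised lines percolate, but slightly unreliable devices make the outcome very sensitive to the wiring. They compared networks interpolating between the Euclidean minimum spanning tree (EMST) and a star, and suggested that investment in reliability pays better than investment in the control network. In this Article we ask what protection costs when \emph{every} control network is allowed.

Related studies treat the loss of communication in more detailed grid models \cite{Parandehgheibi,Korkali} and the choice of components to reinforce \cite{Schneider,Farhadi}. Closest to our question are reliable geometric spanners \cite{Buchin,Filtser} and the cost--reliability analysis of Brand \textit{et al.}~\cite{Brand}, who find trees to be intrinsically unreliable and optimize the placement of loops. In those design problems the failures are imposed from outside. Here they are produced by the cascade that the network is meant to stop, and we show that this can be exploited. We know of no earlier rigorous bounds on the cost of control in this model.

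We use the dynamics of Ref.~\cite{MB}, whose load model comes from Ref.~\cite{Moreno}. The nodes are the points of a planar Poisson process of unit intensity. The lines of the grid are those edges of their Delaunay triangulation whose midpoints lie in a square $\Lambda$ of area $N$. Two lines are neighbours if they share a node. Each line has capacity one and an initial load drawn uniformly from the largest subinterval of $[0,1]$ centred on $\bar l$. Independently with probability $p>0$, a line is supervised by a device at its midpoint. A control network is any connected graph on the devices and a central processing unit (CPU) at the centre of $\Lambda$. An intact device is \emph{in contact} if a path of intact devices joins it to the CPU.

A cascade starts with the failure of one line $e_0$. A failing line loses its device, and its load is shared equally among its intact neighbours. While any load exceeds one, the most heavily loaded line is examined, with a fixed rule for ties. If it has a device in contact, a coin is tossed, and with probability $q=1-f>0$ the load is reset to $\bar l$. In every other case the line fails. The designer knows the grid, the devices and the loads, but not $e_0$ or the coins.

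The cost $L$ of a network is its total length. The EMST has mean length $L_0=\Theta(N)$. The mono-centric network, which joins each device to the CPU, has mean length $L_1=\Theta(N^{3/2})$. The \emph{rewired} network of Ref.~\cite{MB} is obtained from the EMST by letting each device, with probability $\mu$, replace its link towards the CPU by a direct one. Its mean length is at least $\mu L_1$.

\section*{Results}

Let $N_{\rm lcc}$ be the number of nodes in the largest component of the grid after the cascade. Let $N_{\rm ctl}\le N_{\rm lcc}$ be the same quantity when only lines whose devices are still in contact are counted. Let $N_{\rm cut}$ be the number of devices that are at some moment intact but out of contact. `With high probability' (w.h.p.) refers to $N\to\infty$ with the other parameters fixed. All proofs are given in the Methods section.

Our first result is that the mono-centric network is never needed.

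\medskip\noindent\textbf{Theorem 1.} \textit{For all $p,q>0$ there is a network of mean length $O(N\log^{3/2}N)$ such that w.h.p., for all loads and all $e_0$, $N_{\rm cut}=0$. With the same coins, its cascade then coincides step by step with that of the mono-centric network.}\medskip

Every large-$N$ threshold of the mono-centric system is therefore attained at a normalized cost $\mathbb EL/L_1=O(N^{-1/2}\log^{3/2}N)$.

This network has many loops, but they are not essential. To describe what trees can do, give each device its own sequence of coins in advance. Let $d_e$ be the number of neighbours of $e$ in the full triangulation. Call a supervised line, and its device, \emph{durable} if its first $d_e$ coins are all successes. A line is durable with probability $pq^{d_e}$, a conservative counterpart of the effective probability $pq^{\alpha}$ of Ref.~\cite{MB}. Let $\theta(p,q)$ be the density of nodes in infinite clusters of durable lines. In particular, $\theta(p,1)$ is the density of the giant supervised component.

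For a square $Q$, write $kQ$ for the concentric square $k$ times as wide. A \emph{ring} of $Q$ is a circuit of lines in the interior of $3Q\setminus 2Q$ that surrounds $2Q$. A random set of lines \emph{has rings} if it contains a ring of $Q$ with probability tending to one as $Q$ grows.

\medskip\noindent\textbf{Theorem 2.} \textit{For all $p,q,\eta>0$ there is a control tree of mean length $O(N)$ such that w.h.p., for all loads and all $e_0$, $N_{\rm cut}\le\eta N$. If the durable lines have rings, the tree can be chosen so that also $N_{\rm ctl}\ge[\theta(p,q)-\eta]N$.}\medskip

The tree is hierarchical, with of order $\log N$ relays between a typical device and the CPU. If these failed at a fixed rate, contact would be lost. However, a relay is at risk only when an overload reaches it. The upper levels need few relays, so these can be chosen in rare, well-protected places, and their failure probabilities can be made summable over the levels.

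For good devices, the tree can be made barely longer than the EMST. Let $p_\circ$ be the infimum of the $p$ for which the supervised lines have rings. This is the crossing-probability version of the bond percolation threshold $p_c\approx0.333$ \cite{Becker}. The two are expected to coincide, but we do not assume this. We check in the Methods that $p_c\le p_\circ<1/2$.

\medskip\noindent\textbf{Theorem 3.} \textit{For $p>p_\circ$ and $\eta>0$ there are $A,f_0>0$ such that, for $0<f\le f_0$ and large $N$, some control tree has}
\begin{equation}
\mathbb EL\le L_0+A\sqrt f\,N
\end{equation}
\textit{and w.h.p., for all loads and all $e_0$, satisfies $N_{\rm cut}\le\eta N$ and}
\begin{equation}
N_{\rm lcc}\ge N_{\rm ctl}\ge[\theta(p,1)-\eta]N .
\end{equation}

Since $N_{\rm ctl}$ counts nodes in a supervised cluster, no network can achieve more than $N_{\rm ctl}=[\theta(p,1)+o(1)]N$, even with perfect devices. Thus the load-independent protection found in Ref.~\cite{MB} for $q=1$ extends to $q<1$, with a relative excess length that vanishes as $q\to1$.

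Some excess is unavoidable, whether or not loops are used.

\medskip\noindent\textbf{Theorem 4.} \textit{Let $p<1-p_\circ$ and $\varepsilon>0$. There are $a,c_0,\kappa>0$ and $l_0<1$ such that the following holds for all $f\in(0,1)$, all $\bar l\ge l_0$ and large $N$. Suppose that either}

\textit{(i) the network has $\mathbb EL\le L_0+c_0f^aN$, or}

\textit{(ii) it is the rewired network with $\mu\le c_0f^a$.}

\noindent\textit{Then, with probability at least $\kappa$, the cascade started by a uniformly chosen line leaves at most $\varepsilon N$ devices in contact.}\medskip

Theorems 3 and 4 both apply when $p_\circ<p<1-p_\circ$. This interval contains the value $p=1/2$ used in Ref.~\cite{MB} to illustrate fragility. Fix such a $p$ and a target $0<\varepsilon<\theta(p,1)$. For small $f$ and large $N$, the least mean length $L^*$ that ensures $N_{\rm ctl}\ge\varepsilon N$ w.h.p. at every load obeys
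\begin{equation}
c f^{a}N\le L^*-L_0\le A f^{1/2}N,
\label{eq:law}
\end{equation}
with $c>0$ independent of $f$. A rewired network needs a length of at least $cf^aN^{3/2}$ to do the same.

This separation is not confined to small $f$. Durable devices have positive density for every $q>0$, so Theorem 2 keeps a positive fraction of the devices in contact. For all $p<1-p_\circ$ and $0<q<1$, keeping a small fixed fraction in contact at every load therefore takes an excess length $\Theta(N)$ with the best design, and $\Theta(N^{3/2})$ with random rewiring.

\section*{Discussion}

The fragility observed in Ref.~\cite{MB} is shared by all networks sufficiently close in length to the EMST. The high price of curing it, however, is specific to random rewiring, which overspends by a factor of order $\sqrt N$. In large systems a bounded length of wire per device is enough, at any fixed reliability, and the network can remain a tree.

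The results have three limitations. First, they are asymptotic. The constants are large and the protected places used in the proof are very rare, so we make no prediction for grids of a few hundred nodes. Secondly, Theorem 4 bounds $N_{\rm ctl}$ and not $N_{\rm lcc}$, because a line that loses contact after its last overload survives unprotected. The guarantees for the grid in Theorems 1--3 apply to both quantities. Thirdly, the exponents in Eq.~(\ref{eq:law}) do not match. The true exponent remains open, as does a lower bound for $p>1-p_\circ$.

\section*{Methods}

The positive constants $c,C$ may change between formulae and never depend on $N$. Distances between the squares of a tiling are counted in squares, in the maximum norm. Squares are adjacent if they share a side, and $*$-adjacent if they touch. Supervision marks and coins are attached to all pairs of nodes, so the data in disjoint regions are independent.

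\subsection*{Preliminaries}

A line becomes overloaded only when a neighbour fails, so it is examined at most $d_e$ times. This gives two facts.

(D1) A durable line other than $e_0$ cannot fail while its device is in contact.

(D2) Each failed line is joined to $e_0$ by a chain of neighbouring lines that failed earlier.

Call a square $Q$ of side $b$ \emph{regular} if every open disc of radius $b/100$ centred in $5Q$ contains a node. The probability of this tends to one as $b\to\infty$. By the empty-disc characterization of Delaunay edges, the lines meeting $4Q$ then have length at most $b/50$ and are determined by the nodes in $7Q$. Rings of adjacent squares intersect, and by planarity they share a node.

We use standard properties of the Poisson--Delaunay triangulation. It is ergodic and has three lines per unit area. For $b\ge1$, the numbers of nodes and of midpoints in $Q$ have second moments at most $Cb^4$, and the sum of $d_e$ over those midpoints has mean $Cb^2$. By the Cauchy--Schwarz inequality:

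(S) A random family containing on average a fraction $s$ of the squares of a tiling of $\Lambda$ holds on average at most $C\sqrt s\,N$ nodes and devices.

We also use a standard consequence of stochastic domination \cite{LSS} and the Peierls argument \cite{Grimmett,DP}.

(P) Let the sites of an $n\times n$ array be good with probability at least $1-\delta$, with dependence of fixed finite range, and let $\delta$ be small. Then, w.h.p. as $n\to\infty$, the largest good cluster $\mathcal G$ contains a fraction at least $1-g(\delta)$ of the sites, where $g(\delta)\to0$ as $\delta\to0$. A cluster of this size remains after any one square of a given bounded size is deleted. Call the $*$-components of the complement of $\mathcal G$ \emph{holes}. A given site lies in a hole of diameter at least $m$ with probability at most $Ce^{-cm}$.

\subsection*{Shelters}

A \emph{shelter of depth} $r\ge1$ is a square of side $10$ with the following contents, in complex coordinates about its centre. There is exactly one node within $10^{-k-2}$ of each point
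\[
10^{-k}e^{2\pi {\rm i}m/3},\qquad 0\le k\le r,\quad m=0,1,2,
\]
there are no other nodes, and all pairs of these nodes are marked as supervised. A given square is a shelter with probability
\begin{equation}
e^{-100}\,p^{\binom{3r+3}{2}}\prod_{k=0}^r\left(\pi10^{-2k-4}\right)^3\ge e^{-Cr^2}.
\label{eq:shelter}
\end{equation}

The nodes form nested triangles $T_0,\dots,T_r$, and the sides of these are Delaunay edges. To see this, rescale $T_k$ by $10^k$. For a given side, take the disc through its ends whose centre completes an equilateral triangle on the outside. Without the perturbation, this disc has radius $\sqrt3$ and its centre is at distance $2$ from the origin. With the perturbation, it still lies in $0.2<|z|<4$ and misses the third vertex. It is therefore empty.

The triangulation inside $T_0$ is consequently the Delaunay triangulation of the shelter's own nodes. By planarity, a node of $T_k$ with $k\ge1$ is joined only to nodes of $T_{k-1}$, $T_k$ and $T_{k+1}$, so its degree is at most $8$.

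Choose a side of $T_r$ by a fixed rule and call it the \emph{hub}. For $2\le k\le r$, the lines joining $T_{k-1}$ to $T_k$ form a \emph{layer}, and the devices in the layers are the \emph{guards}. A layer has at most $9$ lines, each with $d_e\le14$. Call the shelter \emph{sealed} if some layer is entirely durable. Given the nodes and marks,
\begin{equation}
\mathbb P(\text{not sealed})\le(1-q^{126})^{r-1}.
\label{eq:seal}
\end{equation}

\medskip\noindent\textbf{Lemma.} \textit{Suppose that a shelter is sealed and does not contain the midpoint of $e_0$. Suppose also that its intact guards are in contact for as long as its hub is intact. Then the hub never fails.}\medskip

Indeed, if the hub failed, the chain given by (D2) would contain a line of every layer. A durable guard would then have failed before the hub, contradicting (D1).

\subsection*{Reproducing the mono-centric network}

To prove Theorem 1, we use the usual connectivity argument for geometric graphs \cite{Penrose}. Link every two points among the devices and the CPU that lie within distance $R=A\sqrt{\log N}$. There are on average $O(NR^2)$ such pairs, so $\mathbb EL=O(NR^3)$.

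Tile $\Lambda$ by equal squares of side between $R/6$ and $R/3$. Each tile contains at least $cR^2$ disjoint squares of side $10$. Independently, and with a probability $c(p,q)>0$, each of these is a shelter of depth one with a durable hub. A tile thus has fewer than two durable devices with probability at most $2e^{-cR^2}$. For $A$ large, w.h.p. every tile has at least two.

Points in the same or in adjacent tiles are linked. Hence, whatever $e_0$ is, the other durable devices and the CPU form a connected graph. By (D1), none of these devices can be the first of them to fail. Every remaining device is linked to one of them, so $N_{\rm cut}=0$. By induction on the steps, each examination has the same outcome as in the mono-centric network. \hfill$\square$

\subsection*{Construction of the trees}

We use a randomly shifted quadtree, as in Ref.~\cite{Arora}. Hierarchies of hubs are familiar from bounded-hop spanning trees \cite{Clementi}. The addition here is to shelter the hubs.

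Tile the plane by \emph{blocks} of large side $\ell$, with an independent uniform offset. Group these into nested \emph{cells} of side $\ell_j=2^j\ell$, blocks being the cells of level $0$. The top level $J$ is the least with $\ell_J^2\ge\ell\sqrt N$, so that $\ell_J=\Theta(N^{1/4})$. Set
\[
r_j=1+\lceil(\log\ell_j)^{1/3}\rceil .
\]

In each cell $Q\subset\Lambda$ of level $j\le J$, search $\lfloor\ell_j/10\rfloor^2$ fixed disjoint squares for a shelter of depth $r_j$. The first one found supplies the hub $h(Q)$ and the guards of $Q$. If none is found, or if $Q$ crosses the boundary of $\Lambda$, take any device in $Q$ as $h(Q)$, with no guards. Cells without devices are ignored.

Each device $x$ now receives one parent. If $x$ is a hub or a guard, let $Q$ be the largest cell for which it has either role.
\begin{itemize}
\item If $x$ is a guard of $Q$, its parent is $h(Q)$.
\item If $x=h(Q)$, its parent is the hub of the next larger cell, or the CPU if $Q$ has level $J$.
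\item If $x$ has no role and lies in the block $B$, its parent for Theorem 2 is $h(B)$. For Theorem 3 it is the next device towards $h(B)$ along the EMST of the devices in $B$.
\end{itemize}
Following parents leads to hubs of ever larger cells and then to the CPU, so the links form a tree.

For large $N$, at most $CN/\ell_j^2$ cells of level $j$ meet $\Lambda$. The links from the guards of one shelter to its hub have bounded total length, since the layers shrink geometrically. The links from all hubs and guards to their parents therefore have length at most
\begin{equation}
\sum_{j\le J}\frac{CN}{\ell_j^2}\,\ell_j+\frac{CN}{\ell_J^2}\sqrt N\le\frac{CN}{\ell}.
\label{eq:hubs}
\end{equation}
For Theorem 2, each other link has length at most $\sqrt2\,\ell$. As $\ell$ will not depend on $N$, we have $\mathbb EL=O(N)$.

For Theorem 3, we bound the block trees by the classical partition argument \cite{Karp}. The CPU has degree at most six in an EMST, so the EMST of the devices alone has mean length at most $L_0+C\sqrt N$. Remove those of its links that join different blocks. A link of length $s$ is removed with probability at most $2s/\ell$. The squared link lengths of any EMST in $\Lambda$ sum to at most $CN$ \cite{GP}. Hence the mean length removed is at most $CN/\ell$.

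Within a block, join the ends of the removed links in the cyclic order in which those links leave the block. This reconnects the devices of the block. By the triangle inequality, it costs at most $4\ell$ plus twice the removed length inside the block. Summing over blocks and adding Eq.~(\ref{eq:hubs}) gives, for large $N$,
\begin{equation}
\mathbb EL\le L_0+CN/\ell .
\label{eq:length}
\end{equation}

\subsection*{Survival of the controlled component}

We now prove Theorems 2 and 3, conditioning on the offset. The following events are defined for cells of all levels in the whole plane. A cell is \emph{defective} if its search finds no shelter, or if the shelter found is not sealed.

Consider a top cell inside $\Lambda$ that does not contain the midpoint of $e_0$, and a cell $Q$ within it. Suppose that neither $Q$ nor any larger cell containing it, up to level $J$, is defective. We claim that $h(Q)$ stays intact and in contact.

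Argue downwards from level $J$. If $h(Q)$ is also the hub of a larger cell, the claim is already known. Otherwise its parent is the CPU or the hub of a larger cell, so it is in contact while intact. Each guard of $Q$ is the hub of a larger cell, or has such a hub or $h(Q)$ as its parent. The Lemma therefore applies and proves the claim.

Call a cell \emph{bad} if it or one of the eight cells around it is defective. Call a block $B$ bad also if
\begin{enumerate}
\item[(a)] it is not regular;
\item[(b)] it has no durable ring; or
\item[(c)] for Theorem 3 only, $3B$ contains a device that is not durable.
\end{enumerate}
Condition (b) is omitted when only the bound on $N_{\rm cut}$ in Theorem 2 is sought. Whether $Q$ is bad depends only on the data in $7Q$.

A block is \emph{$j$-lost} if it lies in a bad cell of level at most $j$, and \emph{lost} if it is $J$-lost. Let $B$ be a block that is not lost, at least two top cells away from $e_0$ and from the boundary. By the claim, the hubs of all cells containing a block of $3B$ stay intact and in contact. For Theorem 2, every other device in $3B$ has one of these hubs as its parent. For Theorem 3, it reaches one through durable devices of its own block, and these survive by (D1). In both cases, \emph{no device in $3B$ is ever cut off, and all durable lines there survive}.

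\smallskip\textit{Bad cells are rare.} Let $\beta_j$ be the probability that a cell of level $j$ is bad, and let $\sigma=\sum_{j\ge0}\beta_j$. By Eqs.~(\ref{eq:shelter}) and (\ref{eq:seal}), a cell of level $j$ is defective with probability at most
\[
\exp\!\big(-c\,\ell_j^2e^{-Cr_j^2}\big)+(1-q^{126})^{r_j-1}.
\]
The sum of these terms over $j$ tends to zero as $\ell\to\infty$, uniformly for $q$ bounded away from zero. For Theorem 2, it follows that $\sigma\to0$ as $\ell\to\infty$.

For Theorem 3, take $\ell=\sqrt{\delta/f}$. A device fails to be durable with probability at most $fd_e$, so (c) has probability at most $Cf\ell^2=C\delta$. Outside (c), every supervised ring is durable. Since $p>p_\circ$, we obtain $\sigma\le C\delta+o(1)$ as $f\to0$. Equation~(\ref{eq:length}) gives the stated length, with $A=C/\sqrt\delta$.

In both cases, then, $\sigma$ can be made as small as we wish.

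\smallskip\textit{Lost blocks do not form barriers.} We adapt Gou\'er\'e's argument for Boolean models \cite{Gouere}. Call a cell $Q$ of level $j$ \emph{crossed} if $3Q$ contains a $*$-path of $j$-lost blocks meeting at least $2^j$ rows or at least $2^j$ columns. This event depends only on the data in $9Q$. Denote its probability by $\pi_j$.

Suppose that $Q$ is crossed, that $j\ge4$, and that $3Q$ contains no bad cell of levels $j-3,\dots,j$. The path then consists of $(j-4)$-lost blocks. The cells of level $j-4$ containing its two extreme blocks are both crossed, and are at distance at least $15$. Any two given cells at that distance are crossed independently. A union bound gives
\begin{equation}
\pi_j\le K\pi_{j-4}^2+K\sum_{i=j-3}^{j}\beta_i ,
\label{eq:rec}
\end{equation}
with an absolute constant $K$. This also holds for $j<4$, if terms with negative index are set to zero.

If $4K^2\sigma\le1$, induction gives $\pi_j\le2K\sigma$. The first term in Eq.~(\ref{eq:rec}) is then at most $\pi_{j-4}/2$. Summing over $j$ yields
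\begin{equation}
\sum_{j\ge0}\pi_j\le8K\sigma .
\label{eq:sum}
\end{equation}
In particular, $\pi_J\to0$ as $N\to\infty$.

Suppose that $Q$ is not crossed, and that no block of $3Q$ lies in a bad cell of a higher level up to $J$. By planar duality, $3Q\setminus Q$ contains a circuit of blocks that are not lost, surrounding $Q$. Such circuits around adjacent cells intersect.

For a block $B$, let $Q_j$ be the cell of level $j$ containing it. Call $B$ \emph{anchored} if, for each $j\le J$, no cell of level $j$ within distance $5$ of $Q_j$ is bad or crossed. By Eq.~(\ref{eq:sum}), this has probability at least $1-C\sigma$.

If $B$ is anchored, all cells of level $j$ within distance $4$ of $Q_j$ have circuits, and their union is connected. For $j<J$ this union meets $Q_j$ and leaves $3Q_{j+1}$, so it meets the circuit around $Q_{j+1}$. For $j=0$ it contains $B$. Thus $B$ is joined to the circuit around $Q_J$ by blocks that are not lost, all within five top cells of $Q_J$.

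\smallskip\textit{Counting.} Apply (P) to the uncrossed top cells at distance more than $10$ from the boundary, and delete those within distance $10$ of $e_0$. W.h.p., for every $e_0$, there remains a connected family $\mathcal F$ containing a fraction $1-o(1)$ of the top cells. All anchored blocks in $\mathcal F$ are joined by blocks that are not lost and are far from $e_0$ and the boundary.

No device in these anchored blocks is cut off. When (b) is imposed, the durable rings of the joining blocks form one connected set of surviving lines in contact. Its component includes each node of an anchored block $B$ in $\mathcal F$ that has a durable path to the boundary of $3B$.

By (S), the anchored blocks in $\Lambda$ hold on average at least $[3p-C\sqrt\sigma-o(1)]N$ devices. They also hold on average at least $[\theta(p,q)-C\sqrt\sigma-o(1)]N$ nodes with such a path. For Theorem 3, condition (c) lets us replace $\theta(p,q)$ by $\theta(p,1)$.

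Both counts are sums over top cells, with dependence of bounded range and second moments $O(\ell_J^4)$. Their variances are $O(N\ell_J^2)=o(N^2)$, so w.h.p. they lie within $o(N)$ of their means. By the Cauchy--Schwarz inequality, w.h.p. every family containing a fraction $o(1)$ of the top cells holds $o(N)$ nodes and devices. This covers the cells outside $\mathcal F$, for all $e_0$ at once. Finally, there are w.h.p. $[3p+o(1)]N$ devices in all. Taking $C\sqrt\sigma<\eta$ proves Theorems 2 and 3. \hfill$\square$

\subsection*{Loss of control in cheaper networks}

We prove Theorem 4. All constants in this subsection are independent of $f$.

\smallskip\textit{The network is almost a tree.} Call a link $xy$ \emph{wasteful} if some device $z$ satisfies $\max(|xz|,|zy|)\le|xy|-1$. An EMST has no wasteful link. We find a tree $T$ spanning the devices and the CPU, and a small set $Z$ containing the CPU, with the following property. Each link of the network with an end outside $Z$ belongs to $T$ and is not wasteful.

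In case (ii), take the EMST as $T$, and let $Z$ consist of the CPU and the rewired devices. Then $\mathbb E|Z|\le1+3\mu N$.

In case (i), take any spanning tree of the network as $T$, chosen without reference to the coins. Let $Z$ consist of the CPU and the ends of all network links that are wasteful or outside $T$. Let $\Delta$ be the excess of $L$ over the length of the EMST.

Write $u(x,y)$ for the least possible length of the longest step on a path from $x$ to $y$ through the devices and the CPU. By a lemma of Aldous, Bordenave and Lelarge \cite{ABL}, the length of $T$ exceeds that of the EMST by at least $\sum_{xy\in T}[\,|xy|-u(x,y)]$. (Tied lengths are covered by continuity.) Hence $T$ has at most $\Delta$ wasteful links. Also, at most $\Delta/t$ links outside $T$ have length $t$ or more.

To count the ends of shorter links, note that a Delaunay edge of length $s$ has an empty half-disc of diameter $s$ on one of its sides. Two prescribed pairs of nodes, at separations $s$ and $s'$, are thus both lines with probability at most $2e^{-\pi(s^2+s'^2)/16}$. Integrate this over three or four nodes, with the two midpoints within $t\le1$ of each other. On average, at most $Ct^2N$ devices lie within $t$ of another device or of the CPU. Therefore
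\[
\mathbb E|Z|\le1+4\,\mathbb E\Delta/t+Ct^2N .
\]
Taking $t=(c_0f^a)^{1/3}$ with $c_0\le1$, we have in both cases
\begin{equation}
\mathbb E|Z|\le1+C(c_0f^a)^{2/3}N .
\label{eq:Z}
\end{equation}

Enlarge $Z$ to $Z'$ by adding the branch points of the smallest subtree of $T$ containing $Z$. Then $|Z'|\le2|Z|$. From a device $x\notin Z'$, at most two paths in $T$ end at their first visit to $Z'$. Call those without wasteful links the \emph{exits} of $x$. If $x$ is in contact, one of its exits is intact.

\smallskip\textit{The cascade spreads widely.} Consider the tiles $B$ of side $b$ with $7B\subset\Lambda$. Call $B$ good if
\begin{itemize}
\item it is regular and has an unsupervised ring;
\item every disc of radius $b/100$ centred in $3B$ contains a device; and
\item at most $D$ lines meet $4B$.
\end{itemize}
The first condition has probability tending to one as $b\to\infty$, because $1-p>p_\circ$. So does the second, by Eq.~(\ref{eq:shelter}) with $r=1$. Choose $b\ge5$ and then $D$ so that (P) applies with $g<1/2$. Choose $l_0<1$ with $(2l_0-1)(1+1/D)>1$.

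The load of an intact line is never below $2\bar l-1$. If $B$ is good, a line meeting $3B$ has $d_e\le D$. Its failure therefore overloads all its intact neighbours.

Let $W$ be the union of one unsupervised ring for each tile of $\mathcal G$. It is connected, so all of $W$ fails if $e_0\in W$. W.h.p., $W$ has at least $cN$ lines and the grid has at most $4N$. Hence $\mathbb P(e_0\in W)\ge2\kappa$ for some $\kappa>0$ and all large $N$.

\smallskip\textit{Long exits are cut.} Suppose that a link $xy$ of length at least $b/2$ meets a good tile $B$. It then has a point in $3B$ at distance at least $b/4$ from both ends. There is a device within $b/100$ of that point, so the link is wasteful. Consequently, an exit that meets $B\in\mathcal G$ has a vertex in $2B$. If $B$ is far from $Z'$, this vertex is a device.

The line of that device is joined to the ring of $B$ by a chain of at most $D$ lines inside $3B$, itself included. With probability at least $f^D$, the first coin of every device on the chain is a failure. In that case, once $W$ fails, each line of the chain fails in turn, whatever the order of examination. The exit is then cut.

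Let $n=\lceil n_0f^{-D}\rceil$, with $n_0\ge3$. Call a device \emph{typical} if its tile is more than $3n^2$ tiles away from the boundary of the array, from $Z'$, and from all holes of diameter at least $n-1$. For each $i=1,\dots,n$, an exit of a typical device meets a tile of $\mathcal G$ at a distance in $[(2i-1)n,2in)$. The corresponding $n$ chains are disjoint, and can be chosen without looking at the coins. Given everything but the coins, the probability that some exit has no failing chain is at most
\[
2(1-f^D)^n\le2e^{-n_0}.
\]

Set $a=6D$. By (P) and Eq.~(\ref{eq:Z}), the mean fraction of tiles violating the conditions for typicality is at most
\[
s=Cn^4e^{-cn}+Cn_0^4c_0^{2/3}+o(1).
\]
Let $U$ count the devices that are atypical or have an exit with no failing chain. By (S), $\mathbb EU\le C(\sqrt s+e^{-n_0})N$. Choose $n_0$ large and then $c_0$ small, so that $\mathbb EU\le\kappa\varepsilon N$ for large $N$. Markov's inequality gives $\mathbb P(U>\varepsilon N)\le\kappa$.

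If $e_0\in W$, at most $U$ devices end in contact. This proves Theorem 4. \hfill$\square$

\subsection*{The ring threshold}

Finally, we check that $p_c\le p_\circ<1/2$, so that Eq.~(\ref{eq:law}) covers a nonempty range of $p$. If $p>p_\circ$, large regular tiles with supervised rings percolate. Their rings form an infinite cluster, so $p_c\le p_\circ$.

Now let $p=1/2$, and let $Q$ have side $b\to\infty$. With probability tending to one, $O(b^2)$ triangles meet $3Q$ and all have diameter at most $\log b$. The expected maximum degree in $4Q$ is $O(\log b/\log\log b)$ \cite{BEY}. Hence, with probability tending to one, all degrees there are at most $k=\lfloor\frac12\log_2b\rfloor$. Condition on such a grid.

If $Q$ has no supervised ring, duality gives a self-avoiding chain of at least $b/(4\log b)$ triangles in $3Q$, with consecutive triangles separated by unsupervised lines. A chain has $2^k$ continuations of $k$ steps without backtracking. At least one of them winds around a single node and repeats a triangle. There are thus at most $3(2^k-1)^m$ self-avoiding chains of $1+km$ steps from a given triangle. Each is unsupervised with probability $2^{-1-km}$.

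Taking $m$ of order $b/\log^2b$, the probability of having no ring is at most
\[
Cb^2(1-2^{-k})^m\le Cb^2e^{-m/\sqrt b}\to0 .
\]

Fix $b$ so large that regular tiles with supervised rings satisfy the hypothesis of (P) strictly. By continuity, they still do so for some $p<1/2$. For that $p$, large annuli contain circuits of such tiles with probability tending to one. The rings of these tiles contain a surrounding circuit of supervised lines. Hence $p_\circ<1/2$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Buldyrev} S.~V. Buldyrev, R. Parshani, G. Paul, H.~E. Stanley and S. Havlin, Nature \textbf{464}, 1025 (2010).
\bibitem{Brummitt} C.~D. Brummitt, R.~M. D'Souza and E.~A. Leicht, Proc. Natl. Acad. Sci. USA \textbf{109}, E680 (2012).
\bibitem{MB} R.~G. Morris and M. Barthelemy, Interdependent networks: the fragility of control, Sci. Rep. \textbf{3}, 2764 (2013).
\bibitem{Parandehgheibi} M. Parandehgheibi, K. Turitsyn and E. Modiano, Modeling the impact of communication loss on the power grid under emergency control, arXiv:1505.01457.
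\bibitem{Korkali} M. Korkali \textit{et al.}, Sci. Rep. \textbf{7}, 44499 (2017).
\bibitem{Schneider} C.~M. Schneider \textit{et al.}, Sci. Rep. \textbf{3}, 1969 (2013).
\bibitem{Farhadi} V. Farhadi \textit{et al.}, Budget-constrained reinforcement of SCADA for cascade mitigation, Proc. ICCCN (2021).
\bibitem{Buchin} K. Buchin, S. Har-Peled and D. Ol\'ah, Sometimes reliable spanners of almost linear size, arXiv:1912.01547.
\bibitem{Filtser} A. Filtser, Y. Gitlitz and O. Neiman, Light, reliable spanners, arXiv:2307.16612.
\bibitem{Brand} R. Brand \textit{et al.}, Cost-effective network robustness, arXiv:2308.11033.
\bibitem{Moreno} Y. Moreno, R. Pastor-Satorras, A. V\'azquez and A. Vespignani, Europhys. Lett. \textbf{62}, 292 (2003).
\bibitem{Becker} A.~M. Becker and R.~M. Ziff, Phys. Rev. E \textbf{80}, 041101 (2009).
\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey, Ann. Probab. \textbf{25}, 71 (1997).
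\bibitem{Grimmett} G. Grimmett, \textit{Percolation}, 2nd ed. (Springer, 1999).
\bibitem{DP} J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields \textbf{104}, 467 (1996).
\bibitem{Penrose} M. Penrose, \textit{Random Geometric Graphs} (Oxford University Press, 2003).
\bibitem{Arora} S. Arora, J. ACM \textbf{45}, 753 (1998).
\bibitem{Clementi} A.~E.~F. Clementi \textit{et al.}, On the bounded-hop MST problem on random Euclidean instances, Theor. Comput. Sci. \textbf{384}, 161 (2007).
\bibitem{Karp} R.~M. Karp, Math. Oper. Res. \textbf{2}, 209 (1977).
\bibitem{GP} E.~N. Gilbert and H.~O. Pollak, SIAM J. Appl. Math. \textbf{16}, 1 (1968).
\bibitem{Gouere} J.-B. Gou\'er\'e, Subcritical regimes in the Poisson Boolean model of continuum percolation, Ann. Probab. \textbf{36}, 1209 (2008).
\bibitem{ABL} D.~J. Aldous, C. Bordenave and M. Lelarge, Near-minimal spanning trees: a scaling exponent in probability models, arXiv:math/0609547, Sec.~2.3.
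\bibitem{BEY} M. Bern, D. Eppstein and F. Yao, The expected extremes in a Delaunay triangulation, Int. J. Comput. Geom. Appl. \textbf{1}, 79 (1991).
\end{thebibliography}

\end{document}
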